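\documentclass[12pt, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{exs}{Examples}

\numberwithin{equation}{section}

\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathfrak{KK}^{alg}}
\newcommand{\kk}{kk^{alg}}
\newcommand{\id}{\mathrm{id}}

\keywords{K-theory, kk-theory, generalized Weyl algebras, Toeplitz extensions}
\subjclass[2020]{Primary 19K35; Secondary 46L87, 16S38}

\title[Generalized Weyl algebras in $kk^{alg}$]{A short computation of the bivariant K-theory of generalized Weyl algebras}
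\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Guti\'errez and Valqui that a generalized Weyl algebra $\CC[h](\sigma,P)$, with $P$ nonconstant and having $r$ distinct roots, is isomorphic to $\CC^r$ in $\KK$. The proof uses only the formal properties of $\kk$ and explicit rotations of matrices. It needs none of their conditions on $\sigma(h)=qh+h_0$, so it also settles the two cases they left open: the commutative case and the case where $q\neq 1$ is a root of unity.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Cuntz's bivariant $K$-theory $\kk$ turns locally convex algebras into the objects of a triangulated category $\KK$. In the article \cite{Cu05} where he introduced it, Cuntz showed that the Weyl algebra becomes isomorphic to $\CC$ in this category. Later, Gabriel and Grensing \cite{GG} obtained Pimsner--Voiculescu sequences for tame smooth generalized crossed products. Guti\'errez and Valqui \cite{GV} adapted both works to the following algebras of Bavula \cite{Ba}, which are usually not tame.

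\begin{defn*}
Given a unital algebra $D$, an automorphism $\sigma$ of $D$ and a central element $a\in D$, we write $D(\sigma,a)$ for the algebra obtained by adjoining to $D$ two elements $x$ and $y$ subject to
$$
xd=\sigma(d)x,\qquad dy=y\sigma(d)\quad (d\in D),\qquad xy=\sigma(a),\qquad yx=a.
$$
It is called a generalized Weyl algebra.
\end{defn*}

Let $A=\CC[h](\sigma,P)$ with $\sigma(h)=qh+h_0$, and suppose that $P$ is nonconstant with $r$ distinct roots. The main theorem of \cite{GV} says that $A\cong\CC^r$ in $\KK$ provided that
\begin{itemize}
\item $q=1$ and $h_0\neq0$, or
\item $q$ is not a root of unity and some root of $P$ differs from $\frac{h_0}{1-q}$.
\end{itemize}
Our purpose is to give a simpler proof, in which these conditions play no role. The table shows what we prove.

\begin{table}[htb]
\begin{tabular}{|l|l|l|}
\hline
Conditions ($\sigma$ arbitrary) & Class of $A$ in $\KK$ & Reference \\ \hline
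$P$ nonconstant with $r$ distinct roots & $\CC^r$ & Theorem \ref{main} \\ \hline
$P$ a nonzero constant & $\CC\oplus S\CC$ & Proposition \ref{constant} \\ \hline
$P=0$ & $\CC$ & Proposition \ref{constant} \\ \hline
\end{tabular}
\end{table}

The first row includes the cases $\sigma=\id$ and $q\neq1$ a root of unity, which are left open in \cite{GV}. The other two rows are already in \cite{GV}.

As in \cite{Cu05}, \cite{GG} and \cite{GV}, we use a Toeplitz extension $0\to\Lambda\to\mcT\to A\to0$. In \cite{GV}, the middle term is a subalgebra of the tensor product of $A$ with the smooth Toeplitz algebra. The argument there goes through a comparison of projective and algebraic tensor products, normal forms for $(\sigma,P)$, a faithful representation of $A$, three Morita equivalences built from that representation, and a computation of the class of $P\CC[h]$. Three changes make these steps unnecessary.
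\begin{itemize}
\item We define $\mcT$ by deleting the relation $yx=a$. One family of homomorphisms $\phi_t$, for which only three relations have to be checked, then shows that $\mcT\cong D$ in $\KK$.
\item We use matrices over $D$ instead of matrices over $\CC$. The map $\phi_0$ identifies $\Lambda$ with an algebra of finite matrices as soon as $a$ is not a zero divisor, and a rotation shows that this algebra is equivalent to its corner $aD$. No representation of $A$ is needed, and this is why the conditions on $\sigma$ disappear.
\item For $D=\CC[h]$ and $P$ nonconstant, we observe that $A$ and $D/PD$ are cones of the same morphism. The second algebra is diffotopy equivalent to $\CC^r$.
\end{itemize}
The first two steps work for every $D$ of countable dimension and give an exact triangle
$$
SA\to aD\to D\to A
$$
for $A=D(\sigma,a)$, with an explicit middle map (Theorem \ref{triangle}).

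The devices we use have well-known sources. The algebra $\mcT$ is a Toeplitz ring in the sense of Carlsen and Ortega \cite{CO}, and Cuntz's extension of the Weyl algebra also comes from weakening the defining relation. The family $\phi_t$ is a version of the rotation used by Cuntz \cite[Lemma 6.2]{Cu97} and Pimsner \cite{Pi}; Cuntz's version is the one used in \cite{GV}. Lemma \ref{corner} is an elementary form of Morita invariance; compare \cite[Lemma 7.2]{Cu05} and Burgstaller's result on corner embeddings, presented in \cite[Proposition 2.11]{Le}. The vanishing of the inclusion $P\CC[h]\to\CC[h]$ in $\KK$ was observed in \cite{GV}. Recently Lescure \cite{Le} carried Pimsner's proof over to algebraic Cuntz--Pimsner rings (see also \cite[Appendix B]{CL}). The theorems of \cite{Le} require condition (FS) of \cite{CO} and an ideal with local units, and both requirements fail here when $P$ is nonconstant. We do not rely on any of these results: the proof of the main theorem takes from the literature only the general facts recalled in Sections \ref{basic} and \ref{properties}.

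Section \ref{basic} fixes our conventions on locally convex algebras. Section \ref{kk} lists the properties of $\kk$ and proves the lemma on corners. Section \ref{gwa} constructs the Toeplitz extension and the family $\phi_t$, and Section \ref{computations} contains the computations in $\KK$.

\section{Preliminaries on locally convex algebras}\label{basic}

All algebras are over $\CC$, homomorphisms need not be unital, and $\NN=\{0,1,2,\dots\}$. By a locally convex algebra we mean a complete locally convex space with a jointly continuous associative product. A diffotopy is a continuous homomorphism $B\to C^\infty([t_0,t_1],C)$, and its evaluations at $t_0$ and $t_1$ are said to be diffotopic.

We call an algebra \emph{fine} if it has at most countable dimension and carries the topology defined by all seminorms. Fine algebras are locally convex algebras \cite[Proposition 2.1]{Cu05}. Every linear map from a fine algebra to a locally convex space is continuous. This has two consequences, which take care of all the topology below.
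\begin{enumerate}
\item Every short exact sequence of fine algebras is a linearly split extension, that is, it splits as a sequence of locally convex spaces.
\item If $B$ is fine, a family of homomorphisms $f_t:B\to C$ is a diffotopy as soon as each path $t\mapsto f_t(b)$ is smooth. Our paths will always be polynomials in $t$, or in $\cos t$ and $\sin t$, with coefficients in $C$.
\end{enumerate}

For an algebra $B$, let $\Gamma(B)$ be the algebra of $\NN\times\NN$ matrices over $B$ with finitely many nonzero entries in each row and each column. We put no topology on it. The matrices with finitely many nonzero entries form an ideal $M_\infty(B)$, which we regard as a fine algebra when $B$ is fine. The matrix units are denoted by $e_{mn}$, the locally convex algebra of rapidly decreasing complex matrices by $\mcK$, and the completed projective tensor product by $\otimes_\pi$.

\section{Bivariant K-theory}\label{kk}

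\subsection{Properties of \texorpdfstring{$\kk$}{kk}}\label{properties}

The morphisms from $B$ to $C$ in $\KK$ form the group $\kk(B,C)=\kk_0(B,C)$. We write $[f]$ for the class of a continuous homomorphism $f$, and we compose from right to left, so that $[g][f]=[gf]$. The following properties are standard; see \cite{Cu05} and \cite[Chapters 6 and 7]{CMR}.
\begin{enumerate}
\item[(K1)] Diffotopic homomorphisms have the same class.
\item[(K2)] The map $\iota_B:B\to\mcK\otimes_\pi B$, $b\mapsto e_{00}\otimes b$, has invertible class.
\item[(K3)] The category $\KK$ with the suspension $S$ is triangulated, and every linearly split extension $0\to I\to E\to B\to0$ gives an exact triangle $SB\to I\to E\to B$.
\end{enumerate}
As in any triangulated category, the morphism $I\to E$ of an exact triangle determines $B$ up to isomorphism. We also use two formal consequences of (K3); see \cite[Theorem 2.3.1 and Proposition 3.1.2]{CT}.
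\begin{enumerate}
\item[(K4)] If the extension in (K3) is split by a continuous homomorphism, then the sequence $0\to\kk(X,I)\to\kk(X,E)\to\kk(X,B)\to0$ is exact for every $X$.
\item[(K5)] If $f,g:B\to C$ are orthogonal homomorphisms, that is, $f(B)g(B)=g(B)f(B)=0$, then $[f+g]=[f]+[g]$.
\end{enumerate}

\subsection{Corner inclusions}

\begin{lem}\label{corner}
Let $B$ be a fine algebra, let $I_0,I_1,I_2,\dots$ be ideals of $B$ with $I_0=B$, and consider the subalgebra $L=\bigoplus_{m,n\in\NN}I_ne_{mn}$ of $M_\infty(B)$. Then $\kappa:B\to L$, $b\mapsto be_{00}$, is invertible in $\KK$. In particular, this holds for $L=M_\infty(B)$.
\end{lem}

\begin{proof}
Define $\nu:L\to\mcK\otimes_\pi B$ by $\nu(be_{mn})=e_{mn}\otimes b$, so that $\nu\kappa=\iota_B$. It suffices to show that $(\id_{\mcK}\otimes\kappa)\nu$ is diffotopic to $\iota_L$. Indeed, $[\nu]$ then has a right and a left inverse by (K1) and (K2), so $[\nu]$ and $[\kappa]$ are invertible.

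Let $\varepsilon_{k,m}$ be the standard column vectors indexed by $\NN^2$, and identify $e_{kl}\otimes be_{mn}$ with $b\,\varepsilon_{k,m}\varepsilon_{l,n}^{\top}$. The subalgebra $M_\infty(\CC)\otimes L$ of $\mcK\otimes_\pi L$ then consists of the finite matrices whose column $(l,n)$ has entries in $I_n$, for all $l$ and $n$. For $t\in[0,\pi/2]$ put
$$
v_0=\varepsilon_{0,0},\qquad v_n=\cos t\;\varepsilon_{n,0}+\sin t\;\varepsilon_{0,n}\quad(n\geq1),\qquad f_t(be_{mn})=b\,v_mv_n^{\top}.
$$
The matrix $f_t(be_{mn})$ is supported in the columns $(n,0)$ and $(0,n)$, and $b\in I_n\subseteq I_0$. Hence $f_t$ maps $L$ into $M_\infty(\CC)\otimes L$. It is a homomorphism because $v_m^{\top}v_n=\delta_{mn}$. Finally, $f_0=(\id_{\mcK}\otimes\kappa)\nu$ and $f_{\pi/2}=\iota_L$.
\end{proof}

\section{The Toeplitz extension of a generalized Weyl algebra}\label{gwa}

In this section and in Section \ref{sec-triangle}, $D$ is a unital fine algebra, $\sigma$ is an automorphism of $D$, the element $a\in D$ is central and not a zero divisor, and $A=D(\sigma,a)$.

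\begin{defn}
Let $\mcT$ be the unital algebra obtained by adjoining to $D$ two elements $x$ and $y$ subject only to
\begin{equation}\label{relations}
xd=\sigma(d)x,\qquad dy=y\sigma(d)\quad(d\in D),\qquad xy=\sigma(a).
\end{equation}
Let $j:D\to\mcT$ be the canonical map, put $w=a-yx\in\mcT$, and let $\Lambda$ be the ideal generated by $w$.
\end{defn}

Since $\mcT$ is countably generated and $A=\mcT/\Lambda$, we have an extension of fine algebras
\begin{equation}\label{extension}
0\to\Lambda\to\mcT\to A\to0.
\end{equation}

\begin{lem}\label{family}
For each $t\in[0,\pi/2]$ there is a homomorphism $\phi_t:\mcT\to\Gamma(\mcT)$ such that
\begin{align*}
\phi_t(d)&=d\,e_{00}+\sum_{n\geq1}\sigma^n(d)\,e_{nn}\qquad(d\in D),\\
\phi_t(x)&=\sin t\;x\,e_{00}+\cos t\;\sigma(a)\,e_{01}+\sum_{n\geq1}\sigma^{n+1}(a)\,e_{n,n+1},\\
\phi_t(y)&=\sin t\;y\,e_{00}+\cos t\;e_{10}+\sum_{n\geq1}e_{n+1,n}.
\end{align*}
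\end{lem}

\begin{proof}
The first formula defines a unital homomorphism on $D$, so we need to check \eqref{relations}. In the entry $(0,0)$, the first two relations follow from the same relations in $\mcT$. In the entries $(n,n+1)$ and $(n+1,n)$, respectively, they say that $\sigma^{n+1}(d)$ commutes with a central element of $D$. All other entries vanish. For the third relation, we have
$$
\phi_t(x)\phi_t(y)=\bigl(\sin^2t\;xy+\cos^2t\;\sigma(a)\bigr)e_{00}+\sum_{n\geq1}\sigma^{n+1}(a)\,e_{nn}=\phi_t(\sigma(a)).
$$
\end{proof}

We now describe the two ends of this family. For $t=0$, the formulas and their verification make sense in $\Gamma(D)$, and they define a homomorphism $\rho:\mcT\to\Gamma(D)$. The entry $(0,0)$ of $\rho(j(d))$ is $d$, so $j$ is injective. We regard $D$ as a subalgebra of $\mcT$, and then $\phi_0=\rho$.

For $t=\pi/2$, the images of the generators $d,x,y$ commute with $e_{00}$ and have $d,x,y$ in the entry $(0,0)$. Therefore
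\begin{equation}\label{end}
\phi_{\pi/2}(z)=ze_{00}+\psi(z)\qquad(z\in\mcT),
\end{equation}
where $\psi:\mcT\to\Gamma(D)$ is a homomorphism orthogonal to $z\mapsto ze_{00}$. It sends $d,x,y$ to the three sums over $n\geq1$ in Lemma \ref{family}. Thus $\phi_t$ and $\psi$ agree on generators modulo the ideal $M_\infty(\mcT)$, and so
\begin{equation}\label{finite}
\phi_t(z)-\psi(z)\in M_\infty(\mcT),\qquad \rho(z)-\psi(z)\in M_\infty(D)\qquad(z\in\mcT).
\end{equation}
From $\rho(yx)=\sum_{n\geq1}\sigma^n(a)e_{nn}$ and $\psi(yx)=\sum_{n\geq2}\sigma^n(a)e_{nn}$ we also get
\begin{equation}\label{values}
\rho(dw)=da\,e_{00},\qquad\psi(dw)=\sigma(da)\,e_{11}\qquad(d\in D).
\end{equation}

\begin{prop}\label{kernel}
Put $a_n=a\,\sigma(a)\cdots\sigma^n(a)$ for $n\in\NN$. Then $\rho$ maps $\Lambda$ isomorphically onto $\bigoplus_{m,n\in\NN}a_nD\,e_{mn}$.
\end{prop}

\begin{proof}
By \eqref{relations}, the span of the elements $y^mdx^n$ is stable under left multiplication by $D$, $x$ and $y$, so it is all of $\mcT$. The same relations give
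$$
xw=\sigma(a)x-(xy)x=0,\qquad wy=y\sigma(a)-y(xy)=0,\qquad wd=dw.
$$
Hence every element of $\Lambda$ is a finite sum $z=\sum y^md_{mn}wx^n$ with $d_{mn}\in D$. Since $\rho(y)^me_{00}=e_{m0}$ and $ae_{00}\,\rho(x)^n=a_ne_{0n}$, equation \eqref{values} yields
$$
\rho(z)=\sum d_{mn}a_n\,e_{mn}.
$$
This determines the image. As no $a_n$ is a zero divisor, $\rho(z)=0$ forces all $d_{mn}$ to vanish.
\end{proof}

\section{The class of a generalized Weyl algebra in \texorpdfstring{$\KK$}{KK}}\label{computations}

\subsection{The exact triangle}\label{sec-triangle}

We first invert $j$. The inverse is the class of the quasihomomorphism $(\rho,\psi)$ in the sense of Cuntz (see \cite[Section 3.2]{CT}), whose construction we include in the proof.

\begin{prop}\label{toeplitz}
The inclusion $j:D\to\mcT$ is invertible in $\KK$.
\end{prop}

\begin{proof}
For $B=D$ and $B=\mcT$, consider the fine algebra
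$$
E_B=\{(z,M)\in\mcT\oplus\Gamma(B)\mid M-\psi(z)\in M_\infty(B)\}
$$
and the homomorphism $k_B:B\to E_B$, $b\mapsto(0,be_{00})$. For $f$ equal to $\psi$, $\rho$ or $\phi_t$, write $\hat f(z)=(z,f(z))$. The projection $E_B\to\mcT$ has kernel $M_\infty(B)$ and is split by $\hat\psi$. By (K4) and Lemma \ref{corner}, the sequence
\begin{equation}\label{split}
0\to\kk(X,B)\xrightarrow{\ [k_B]\ }\kk(X,E_B)\to\kk(X,\mcT)\to0
\end{equation}
is exact for every $X$. In particular, $[k_B]$ can be cancelled on the left.

By \eqref{finite}, both $\hat\rho$ and $\hat\psi$ are sections of $E_D\to\mcT$. So \eqref{split} gives an element $\beta\in\kk(\mcT,D)$ with
\begin{equation}\label{beta}
[k_D]\,\beta=[\hat\rho]-[\hat\psi].
\end{equation}
We have the orthogonal sum $\hat\rho j=k_D+\hat\psi j$. By (K5), $[k_D]\beta[j]=[k_D]$, and hence $\beta[j]=1_D$.

Now compose \eqref{beta} with the inclusion $E_D\subseteq E_{\mcT}$, which turns $k_D$ into $k_{\mcT}j$. By \eqref{finite} and \eqref{end}, the maps $\hat\phi_t:\mcT\to E_{\mcT}$ form a diffotopy from $\hat\rho$ to the orthogonal sum $k_{\mcT}+\hat\psi$. Thus, in $\kk(\mcT,E_{\mcT})$,
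$$
[k_{\mcT}][j]\,\beta=[\hat\rho]-[\hat\psi]=[k_{\mcT}+\hat\psi]-[\hat\psi]=[k_{\mcT}],
$$
and hence $[j]\beta=1_{\mcT}$.
\end{proof}

\begin{thm}\label{triangle}
Let $A=D(\sigma,a)$, where $D$ is a unital fine algebra and $a$ is central and not a zero divisor. If $i:aD\to D$ denotes the inclusion, there is an exact triangle
$$
SA\longrightarrow aD\xrightarrow{\ [i]-[\sigma][i]\ }D\longrightarrow A.
$$
\end{thm}

\begin{proof}
Define $\theta:aD\to\Lambda$ by $\theta(da)=dw$. By \eqref{values}, the isomorphism of Proposition \ref{kernel} turns $\theta$ into the corner inclusion of Lemma \ref{corner}, with $B=aD$ and $I_n=a_nD$. So $\theta$ is a homomorphism and is invertible in $\KK$. In the exact triangle of \eqref{extension}, replace $\Lambda$ by $aD$ using $\theta$, and replace $\mcT$ by $D$ using $\beta=[j]^{-1}$. The middle map becomes $\beta[\theta]$, where $\theta$ is now viewed as a map into $\mcT$.

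Define homomorphisms $g:aD\to E_D$ and $k':D\to E_D$ by $g(b)=(\theta(b),0)$ and $k'(d)=(0,de_{11})$. By \eqref{values}, $g$ does take values in $E_D$, and we have the orthogonal sums
$$
\hat\rho\,\theta=g+k_D\,i,\qquad\hat\psi\,\theta=g+k'\sigma i.
$$
Rotating the first two coordinates shows that $[k']=[k_D]$. Therefore \eqref{beta} and (K5) give $[k_D]\beta[\theta]=[k_D]([i]-[\sigma][i])$, and we cancel $[k_D]$.
\end{proof}

\subsection{The case of a nonconstant polynomial}

From now on $D=\CC[h]$. The diffotopy $h\mapsto th$ shows that the unit map $\eta:\CC\to D$ is invertible in $\KK$. We have $\sigma\eta=\eta$ for every automorphism $\sigma$, and $ev_\lambda\,\eta=\id_{\CC}$ for the evaluation at any $\lambda\in\CC$. It follows that
\begin{equation}\label{polynomial}
[\sigma]=1_D\qquad\text{and}\qquad[ev_\lambda]\ \text{is invertible}.
\end{equation}

\begin{thm}\label{main}
Let $\sigma$ be any automorphism of $\CC[h]$, and let $P\in\CC[h]$ be nonconstant with $r$ distinct roots. Then $A=\CC[h](\sigma,P)$ is isomorphic to $\CC^r$ in $\KK$.
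\end{thm}

\begin{proof}
If $\lambda$ is a root of $P$, then $ev_\lambda$ vanishes on $PD$. By \eqref{polynomial}, the inclusion $i:PD\to D$ has class zero. So Theorem \ref{triangle} and the extension $0\to PD\to D\to D/PD\to0$ give exact triangles
$$
SA\to PD\overset{0}{\to}D\to A\qquad\text{and}\qquad S(D/PD)\to PD\overset{0}{\to}D\to D/PD.
$$
They have the same middle map, and so $A\cong D/PD$ in $\KK$.

By the Chinese remainder theorem, $D/PD\cong\prod_{k=1}^r\CC[u]/(u^{n_k})$, where $n_1,\dots,n_r$ are the multiplicities of the roots. The substitution $u\mapsto tu$ in every factor is a diffotopy between a retraction onto $\CC^r$ and the identity. Hence $D/PD\cong\CC^r$ in $\KK$.
\end{proof}

Let $\mathcal{L}_p$, $p\geq1$, be the Schatten ideal, and put $kk_n^{\mathcal{L}_p}(B,C)=\kk_n(B,C\otimes_\pi\mathcal{L}_p)$.

\begin{cor}
For $A$ as in Theorem \ref{main}, the group $kk_0^{\mathcal{L}_p}(\CC,A)$ is isomorphic to $\ZZ^r$ and the group $kk_1^{\mathcal{L}_p}(\CC,A)$ vanishes.
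\end{cor}

\begin{proof}
Tensoring with $\mathcal{L}_p$ preserves isomorphisms in $\KK$, and $kk_*^{\mathcal{L}_p}(\CC,\CC)$ is $\ZZ$ in even degrees and $0$ in odd degrees \cite[Theorem 2.3.1(e) and Corollary 6.2.3]{CT}.
\end{proof}

\begin{exs}
Each of the following families has members that are not covered by \cite{GV}.
\begin{enumerate}
\item The quantum Weyl algebra $\CC\langle x,y\mid xy-qyx=1\rangle$ is $\CC[h](\sigma,h)$ with $\sigma(h)=qh+1$. Its class in $\KK$ is $\CC$ for every $q\neq0$.
\item The commutative algebra $\CC[h,x,y]/(xy-P)$ has class $\CC^r$ for every nonconstant $P$, whether or not the surface $xy=P(h)$ is smooth.
\item For $k,l\geq1$, the relations of the quantum weighted projective line correspond to $\sigma(h)=q^{2l}h$ and $P=h^k\prod_{n=0}^{l-1}(1-q^{-2n}h)$. If $q^2$ has multiplicative order $N\leq\infty$, the class of this algebra is $\CC^{1+\min(l,N)}$.
\end{enumerate}
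\end{exs}

\subsection{The case of a constant polynomial}

We finish by recovering the remaining results of \cite{GV}. For $P=0$ the argument is theirs.

\begin{prop}\label{constant}
Let $A=\CC[h](\sigma,P)$ with $P$ constant. In $\KK$ we have $A\cong\CC\oplus S\CC$ if $P\neq0$, and $A\cong\CC$ if $P=0$.
\end{prop}

\begin{proof}
If $P\neq0$, then $PD=D$, and Theorem \ref{triangle} together with \eqref{polynomial} gives an exact triangle $SA\to\CC\overset{0}{\to}\CC\to A$. A triangle with a zero map splits, so $A\cong\CC\oplus S^{-1}\CC$. By Bott periodicity \cite[Theorem 2.3.1(c)]{CT}, $S^{-1}\CC\cong S\CC$.

If $P=0$, the substitution $h\mapsto h$, $x\mapsto tx$, $y\mapsto ty$ respects the relations of $A$. It is a diffotopy between a retraction onto $\CC[h]$ and the identity, so $A\cong\CC[h]\cong\CC$.
\end{proof}

\end{document}
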